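\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[2]{\smallskip\noindent\textbf{\textit{Step #1:}} \textit{#2.}}

\begin{document}

\title[Sharp decay and regularity]{Sharp decay and regularity for stochastic degenerate parabolic-hyperbolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider degenerate parabolic-hyperbolic equations on the torus with fluxes driven by Brownian motion. Under a genuine nonlinearity condition of order $\theta$, Gess and Souganidis proved convergence to the spatial average in $L^1$ at the rate $t^{-\theta/(4+\theta)}$. We obtain the optimal rate $t^{-\theta/2}$, in $L^\infty$, uniformly over all integrable data and with the optimal tail, and we find a necessary and sufficient condition for it. For hyperbolic equations with convex fluxes whose components degenerate in a comparable way, we also raise the order of regularity from $2\theta/(\theta+2)$ to every order below $\theta$. This is optimal, up to the endpoint, in every dimension.
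\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the long-time behavior and the regularity of the pathwise entropy solutions to
\begin{equation}\label{eq}
\begin{cases}
du+\displaystyle\sum_{i=1}^N\partial_{x_i}F^i(u)\circ d\beta^i=\operatorname{div}(A(u)Du)\,dt&\text{in }\TT^N\times(0,\infty),\\
u=u_0&\text{on }\TT^N\times\{0\},
\end{cases}
\end{equation}
where $\beta$ is a standard Brownian motion in $\R^N$, $u_0\in L^1(\TT^N)$ has average $\bar u_0$, and
\begin{equation}\label{data}
F\in C^2(\R;\R^N),\qquad A\in L^\infty_{loc}(\R;\R^{N\times N})\ \text{ is symmetric and nonnegative.}
\end{equation}
We write $f:=F'$. Pathwise entropy solutions are due to Lions, Perthame and Souganidis \cite{LPS} for $A\equiv0$, and to Gess and Souganidis \cite{GS} in general.

Suppose that, for some $\theta\in(0,1]$ and all unit vectors $e$, all $z\in\R^N$ and all $\ve>0$,
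\begin{equation}\label{gn}
|\{\xi\in\R:\ |f(\xi)e-z|^2+e\cdot A(\xi)e\le\ve\}|\le C\ve^{\theta/2},
\end{equation}
where $f(\xi)e$ is the componentwise product. Under additional bounds on $F''$ and $A'$, it is shown in \cite{GS} that $\E\|u(t)-\bar u_0\|_1\le Ct^{-\theta/(4+\theta)}$, with $C$ depending on a higher $L^p$-norm of $u_0$, and that $u(t)\in W^{\lambda,1}$ for $\lambda<2\theta/(\theta+2)$. For $A\equiv0$, the rate $t^{-\theta/(3+\theta)}$ was obtained in \cite{GS2}. Neither paper determines the optimal exponents.

Our first result settles the rate. We prove that \eqref{data} and \eqref{gn} imply
\[
\P\big(\|u(t)-\bar u_0\|_\infty>r\big)\le2\exp(-c\,t\,r^{2/\theta})\qquad\text{for all }t,r>0\text{ and }u_0\in L^1(\TT^N),
\]
and hence $\E\|u(t)-\bar u_0\|_\infty\le Ct^{-\theta/2}$. An explicit solution shows that both bounds are sharp. In fact, we need only an averaged form of \eqref{gn}, and this form is also necessary.

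The closest earlier result is due to Gassiat, Gess, Lions and Souganidis \cite{GGLS}. For $N=1$, the flux $|u|^{1+1/\theta}$ and a porous medium diffusion, they obtained the exponent $\theta/2$ in $L^{1+1/\theta}$ and a smaller one in $L^\infty$. For deterministic equations, convergence without a rate was proved by Chen and Perthame \cite{CP}, and sharp qualitative conditions involving only lattice directions were found by Dafermos \cite{D13} and Panov \cite{Pa}. Our proof combines a quadratic identity, in the spirit of the interaction identity of Golse and Perthame \cite{GP}, with De Giorgi's iteration. The latter was applied to deterministic conservation laws by Silvestre \cite{Si}.

The second part of the paper is about regularity when $A\equiv0$. For a class of convex fluxes, which includes $F^i(u)=|u|^{1+1/\theta}$, we prove that $u(t)\in W^{\lambda,1}$ for all $\lambda<\theta$. For $\theta=1$ and bounded data this covers every flux satisfying \eqref{gn}, and it replaces $2/3$ by $1$. The exponent $\theta$ is the analogue of the one conjectured for deterministic conservation laws by Lions, Perthame and Tadmor \cite{LPT}. For the one-dimensional stochastic Burgers equation, Gassiat and Gess \cite{GG} proved Lipschitz bounds at fixed times. The results known to us in higher dimensions, namely \cite{GS,GS2} and Chouk and Gess \cite{CG}, rely on averaging lemmata and stay below $\theta$.

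We use instead the comparison principle and the fact that a Brownian path follows any given path closely with positive probability. This fact was used in \cite[Section 2]{GGLS} to prove convergence without a rate. Here it is applied locally and at every scale. We do not know whether the regularity result holds under \eqref{gn} alone. In particular, we prove no new regularity for $A\not\equiv0$, and we do not treat $\lambda=\theta$.

\subsection*{Organization of the paper}
Section \ref{s:main} recalls the properties of the solutions and states the results. The two theorems are proved in Sections \ref{s:ltb} and \ref{s:reg}. The appendices contain an It\^o formula, two deterministic local estimates and the example showing optimality.

\subsection*{Notation}
We set $\TT^N:=\R^N/\Z^N$, $\Lambda:=2\pi\Z^N\setminus\{0\}$ and $\hat v_n:=\int_{\TT^N}ve^{-in\cdot x}dx$. Functions on $\TT^N$ are identified with periodic functions on $\R^N$. For $a,b\in\R^N$, $ab$ is the componentwise product and $a\cdot b$ is the scalar product. With $Q_\rho:=(-\rho,\rho)^N$, we write
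\[
v^\rho(x):=\operatorname*{ess\,sup}_{x+Q_\rho}v,\qquad\osc_\rho v:=v^\rho+(-v)^\rho,\qquad O_\rho(v):=\int_{\TT^N}\osc_\rho v\,dx.
\]
As in \cite{GS}, $\|v\|_{W^{\lambda,1}}:=\|(-\Delta)^{\lambda/2}v\|_1$. A dyadic number is an integer power of $2$. Unless indicated otherwise, constants in the proofs depend only on $N$, $\theta$ and the constant $\kappa$ in the hypotheses.

\section{The main results}\label{s:main}

\subsection*{Pathwise entropy solutions}
We use the following facts from \cite[Section 2]{GS}. The normalization $f(0)=0$ made there is removed by a translation in $x$.

For each continuous path $z$ with $z_0=0$ there is a solution operator $S^z_t$ on $L^1(\TT^N)$, and $u(t)=S_tu_0:=S^\beta_tu_0$. The function $S^z_\cdot u_0$ is the limit in $C([0,T];L^1)$ of the entropy solutions driven by smooth approximations of $z$. Hence $S_t^z$ has the flow property, preserves order and averages, fixes constants, commutes with translations and satisfies
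\begin{equation}\label{contr}
\int(S^z_tv-S^z_tw)_+\,dx\le\int(v-w)_+\,dx.
\end{equation}

Let $u_0\in L^\infty\cap BV$ and $\chi(x,\xi,t):=1_{\{u(x,t)>\xi\}}$. There is an adapted, finite, nonnegative measure $q$ such that, pathwise, for all $\varphi(x,\xi,r)=\varphi^0(x-f(\xi)\beta_r)\psi(\xi)$ with $\varphi^0\in C^\infty(\TT^N)$ and $\psi\in C^1_c(\R)$,
\begin{equation}\label{kin}
\int\chi\varphi\,dxd\xi\,\Big|_s^t=\int_s^t\!\!\int\chi\,A(\xi):D^2_x\varphi\,dxd\xi dr-\int_s^t\!\!\int\partial_\xi\varphi\,dq.
\end{equation}
The kinetic function of \cite{GS} is $\chi-1_{\{\xi<0\}}$, and the second term does not contribute to \eqref{kin}. Taking $\varphi^0=1$ and removing a cut-off in $\xi$ gives, for $\eta\in C^2(\R)$ with $\eta''$ bounded,
\begin{equation}\label{ent}
\int\eta(u(t))\,dx+\int_s^t\!\!\int\eta''(\xi)\,dq=\int\eta(u(s))\,dx.
\end{equation}
Thus $q$ has mass at most $\frac12\|u_0\|_2^2$, has no atoms in time, and is carried by $\operatorname{ess\,inf}u_0\le\xi\le\operatorname{ess\,sup}u_0$.

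We also use the following consequence of \cite[Theorem 3.2]{LPS}. Let $A\equiv0$ and consider the equation on $\R^N$ with datum $v\in L^1\cap L^\infty\cap BV$. If $\|z-z'\|_{C([0,1])}\le\ve\le1$, then
\begin{equation}\label{stab}
\|S_1^zv-S_1^{z'}v\|_{L^1(\R^N)}\le C\sqrt\ve.
\end{equation}
Here $C$ depends only on $N$, on bounds for $\|v\|_2$ and $\|v\|_{BV}$, and on bounds for $|f|$ and $|f'|$ on $[-\|v\|_\infty,\|v\|_\infty]$.

\subsection*{The long time behavior}
The decay is governed by the nonnegative matrices
\[
M(\xi,\eta):=\tfrac12\operatorname{diag}\big((f_i(\xi)-f_i(\eta))^2\big)+A(\xi)+A(\eta),\qquad M_I:=\frac1{|I|^2}\int_I\!\int_IM(\xi,\eta)\,d\xi d\eta,
\]
where $I$ is a bounded interval.

\begin{thm}\label{t:ltb}
Assume \eqref{data}, let $\theta>0$, and let $J\subseteq\R$ be a closed interval. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $\kappa>0$ such that $n\cdot M_In\ge\kappa|I|^{2/\theta}$ for all $n\in\Lambda$ and all bounded intervals $I\subseteq J$.
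\item[(ii)] There is $c>0$ such that, for all $u_0\in L^1(\TT^N;J)$ and $t,r>0$,
\begin{equation}\label{tail}
\P\big(\|u(t)-\bar u_0\|_\infty>r\big)\le2\exp(-c\,t\,r^{2/\theta}).
\end{equation}
\item[(iii)] There is $C_0>0$ such that $\E\|u(t)-\bar u_0\|_1\le C_0t^{-\theta/2}$ for all $u_0\in L^1(\TT^N;J)$ and $t>0$.
\end{enumerate}
If (i) holds, then $c$ can be chosen to depend only on $N$, $\theta$ and $\kappa$.
\end{thm}

\begin{cor}\label{c:ltb}
Assume \eqref{data} and \eqref{gn}. Then (i) holds with $J=\R$. For all $u_0\in L^1(\TT^N)$, $p\in[1,\infty)$ and $t>0$, with constants independent of $u_0$,
\[
\big(\E\|u(t)-\bar u_0\|_\infty^p\big)^{1/p}\le C_pt^{-\theta/2},\qquad
\limsup_{t\to\infty}\Big(\frac t{\log\log t}\Big)^{\theta/2}\|u(t)-\bar u_0\|_\infty\le C\quad\text{a.s.}
\]
\end{cor}

As an example, consider the stochastic porous medium equation, where $A(\xi)=m|\xi|^{m-1}\mathrm{Id}$ and $m>1$. Then (i) holds with $\theta=2/(m-1)$ for every $F$. If $F^i(\xi)=|\xi|^{k+1}$ with $k\ge1$, it also holds with $\theta=1/k$.

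\subsection*{The regularity}
Let $\theta\in(0,1]$ and $k:=1/\theta$. We assume that
\begin{equation}\label{conv}
\begin{cases}
A\equiv0,\text{ each $f_i$ is monotone, and there is $\kappa>0$ such that, for all $i$}\\
\text{and all bounded intervals }I\subseteq I',\quad|f_i(I)|\ge\kappa|I|^k\big(1+|I'|^{1-k}\sup_{I'}|f'|\big).
\end{cases}
\end{equation}
The inequality holds if each $f_i$ is monotone and $c|\xi|^{k-1}\le|f_i'(\xi)|\le C|\xi|^{k-1}$. Indeed, with $\rho_I:=\sup_I|\xi|\ge|I|/2$, we then have $|f_i(I)|\ge c'|I|\rho_I^{k-1}$ and $\rho_{I'}\le3\rho_I|I'|/|I|$.

If $A\equiv0$ and \eqref{gn} holds with $\theta=1$, then the choice $e=e_i$, $z=f(\xi_0)e_i$ and $\ve\to0$ gives $|f_i'(\xi_0)|\ge2/C$ for all $\xi_0$. For bounded $u_0$, \eqref{conv} therefore holds after changing $F$ outside a compact interval containing the values of $u_0$.

\begin{thm}\label{t:reg}
Assume \eqref{data} and \eqref{conv}, and let $\lambda\in(0,\theta)$. There is $C=C(N,\theta,\kappa,\lambda)$ such that, for all $u_0\in L^1(\TT^N)$ and $t,\rho>0$,
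\begin{equation}\label{reg}
\E\,O_\rho(u(t))\le C\rho^\lambda t^{-\theta/2}\qquad\text{and}\qquad\E\|u(t)\|_{W^{\lambda,1}}\le Ct^{-\theta/2}.
\end{equation}
\end{thm}

The next proposition, proved in Appendix \ref{a:ex}, shows that the exponents cannot be improved.

\begin{prop}\label{p:opt}
Let $\theta=1/k\in(0,1]$, $A\equiv0$ and $F^i(\xi)=|\xi|^{k+1}/(k+1)$, so that \eqref{gn} and \eqref{conv} hold. There are a continuous $u_0$ with $\bar u_0=0$ and $c,C>0$ such that, for $t\ge1$ and $0<r<4^{-\theta}$,
\[
\E\|u(t)\|_1\ge ct^{-\theta/2},\qquad\P(\|u(t)\|_\infty>r)\ge c\exp(-Ctr^{2/\theta}),
\]
and $\limsup_{t\to\infty}(t/\log\log t)^{\theta/2}\|u(t)\|_1\ge c$ a.s. Moreover, both estimates in \eqref{reg} fail for $\lambda>\theta$, even among data with $\|u_0\|_\infty\le1$.
\end{prop}

\section{Long-time behavior -- the proof of Theorem \ref{t:ltb}}\label{s:ltb}

We estimate the measure of the level sets of $u$ through a negative Sobolev norm of a velocity average of $\chi$. The norm is built from the corresponding average of $M$, which is why no upper bounds on $f$ or $A$ are needed. The estimate is then iterated along a sequence of stopping times. Until the approximation argument below, $u_0\in L^\infty\cap BV$ takes values in $J$.

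\subsection*{The quadratic identity}
For $n\in\Lambda$ and real $\psi\in C_c^\infty(\R)$, set
\[
X_n(t):=\int\psi(\xi)\hat\chi_n(\xi,t)\,d\xi,\qquad
B_n(t):=\iint\psi(\xi)\psi(\eta)\;n\cdot M(\xi,\eta)n\;\hat\chi_n(\xi,t)\overline{\hat\chi_n(\eta,t)}\,d\xi d\eta.
\]
By symmetry, $B_n$ is real. The next lemma is proved in Appendix \ref{a:ito}.

\begin{lem}\label{l:ito}
For bounded stopping times $\sigma\le\tau$,
\begin{equation}\label{ito}
\E\int_\sigma^\tau B_n\,dt=\E\big(|X_n(\sigma)|^2-|X_n(\tau)|^2\big)-2\operatorname{Re}\E\int_\sigma^\tau\!\!\int\overline{X_n(t)}e^{-in\cdot x}\psi'(\xi)\,dq.
\end{equation}
\end{lem}

\subsection*{The estimate of the level sets}
Let
\[
m(t,\xi):=|\{x\in\TT^N:u(x,t)>\xi\}|,\qquad Y(t,\xi):=\int(u(t)-\xi)_+\,dx.
\]
The function $Y$ is continuous, and it is nonincreasing in $t$ by \eqref{contr}. Set $\gamma:=1-(20N)^{-2}$.

\begin{lem}\label{l:level}
Assume (i) and let $I=[a,b]\subseteq J$. Let $\sigma\le\tau$ be bounded stopping times, and let $y>0$ and $\mu\in(0,4/5]$ be constants such that $m(t,a)\le\mu$ and $Y(t,a)\le y$ whenever $\sigma\le t<\tau$. Then
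\[
\E\int_\sigma^\tau m(t,b)\,dt\le\gamma\,\E\int_\sigma^\tau m(t,a)\,dt+Cy\mu^{2/N}|I|^{-1-2/\theta}.
\]
\end{lem}

\begin{proof}
Choose $\psi$ supported in $I$ with $\int\psi=1$, $0\le\psi\le2/|I|$, $\|\psi'\|_1\le4/|I|$, and $\psi\ge1/|I|$ on the middle half of $I$. Let $\bar M:=\iint\psi(\xi)\psi(\eta)M(\xi,\eta)\,d\xi d\eta$. Applying (i) to the middle half gives
\begin{equation}\label{sep}
n\cdot\bar Mn\ge\nu:=\tfrac\kappa4(|I|/2)^{2/\theta}\qquad\text{for all }n\in\Lambda.
\end{equation}
The matrix $\bar M$ is invertible. Otherwise the convex symmetric set $\{x:x\cdot\bar Mx<\nu\}$ would have infinite volume and, by Minkowski's theorem, would meet $\Lambda$. Define
\[
\alpha:=\frac\nu9\Big(\frac4{5\mu}\Big)^{2/N},\qquad\mathcal B(t):=\sum_{n\in\Lambda}\frac{B_n(t)}{\alpha+n\cdot\bar Mn}.
\]
Since $M(\xi,\eta)$ is nonnegative,
\begin{equation}\label{trace}
0\le\frac{n\cdot M(\xi,\eta)n}{\alpha+n\cdot\bar Mn}\le\operatorname{tr}\big(\bar M^{-1}M(\xi,\eta)\big),\qquad\iint\psi(\xi)\psi(\eta)\operatorname{tr}\big(\bar M^{-1}M(\xi,\eta)\big)\,d\xi d\eta=N.
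\end{equation}
In particular, by Parseval's identity, the absolute values of the terms of $\mathcal B$ sum to at most $N$.

\step{1}{The upper bound for $\mathcal B$}
For $\ve>0$, the multiplier
\[
\frac{e^{-\ve|n|^2}}{\alpha+n\cdot\bar Mn}=\int_0^\infty e^{-\alpha s}e^{-\ve|n|^2-s\,n\cdot\bar Mn}\,ds
\]
has a smooth kernel $G\ge0$ on $\TT^N$, with integral $1/\alpha$. Let $w:=\int\psi\chi\,d\xi$, so that $\hat w_n=X_n$ and $0\le w\le\min\{1,2(u-a)_+/|I|\}$. We multiply \eqref{ito} by the multiplier and sum over $\Lambda$.

The first term on the right contributes at most $\alpha^{-1}\E\big(\|w(\sigma)\|_2^21_{\{\sigma<\tau\}}\big)\le2y/(\alpha|I|)$. The second becomes
\[
-2\,\E\int_\sigma^\tau\!\!\int G*(w-\bar w)\,\psi'\,dq,\qquad\text{where }|G*(w-\bar w)|\le1/\alpha.
\]
Using \eqref{ent} with $\eta''=|\psi'|$ and $\eta=0$ on $(-\infty,a]$, we find $\int_\sigma^\tau\!\int|\psi'|\,dq\le4y/|I|$. Letting $\ve\to0$ yields
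\begin{equation}\label{upper}
\E\int_\sigma^\tau\mathcal B\,dt\le\frac{10y}{\alpha|I|}=Cy\mu^{2/N}|I|^{-1-2/\theta}.
\end{equation}

\step{2}{The lower bound for $\mathcal B$}
Fix $t\in[\sigma,\tau)$ and write $m_a:=m(t,a)$ and $m_b:=m(t,b)$. For $\xi\in I$ we have $\|\chi(\xi)\|_2^2\le m_a$ and $\|\chi(\xi)-\chi(a)\|_2^2\le m_a-m_b$. Replacing $\hat\chi_n(\xi)$ and $\hat\chi_n(\eta)$ by $\hat\chi_n(a)$, and using \eqref{trace} and the Cauchy--Schwarz inequality, we get
\[
\mathcal B\ge\sum_{n\in\Lambda}\frac{n\cdot\bar Mn}{\alpha+n\cdot\bar Mn}|\hat\chi_n(a)|^2-2N\sqrt{m_a(m_a-m_b)}.
\]
By \eqref{sep}, the points of $2\pi\Z^N$ are $\sqrt\nu$-separated in the norm defined by $\bar M$. The number of them with $n\cdot\bar Mn<\alpha$, including $0$, equals $1$ if $\alpha\le\nu$. Otherwise, comparing volumes, it is at most $(1+2\sqrt{\alpha/\nu})^N\le(9\alpha/\nu)^{N/2}$. In both cases it is at most $4/(5\mu)$.

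Each of these modes satisfies $|\hat\chi_n(a)|^2\le m_a^2\le\mu m_a$. The remaining modes therefore carry at least one fifth of $\|\chi(a)\|_2^2=m_a$, and
\[
\mathcal B\ge\frac{m_a}{10}-2N\sqrt{m_a(m_a-m_b)}\ge\frac{m_a}{20}-20N^2(m_a-m_b)=20N^2(m_b-\gamma m_a).
\]
Together with \eqref{upper}, this proves the lemma.
\end{proof}

\subsection*{The iteration}
Let $T_r:=\inf\{t\ge0:\|u(t)-\bar u_0\|_\infty\le r\}$. This is the first zero of the continuous, adapted, nonincreasing process $\int(|u(t)-\bar u_0|-r)_+dx$. Hence it is a stopping time, and $|u(t)-\bar u_0|\le r$ for all $t\ge T_r$.

\begin{lem}\label{l:half}
Assume (i). If $\E T_r<\infty$, then $\E T_{r/2}\le\E T_r+Cr^{-2/\theta}$.
\end{lem}

\begin{proof}
We bound the time needed to reach $u\le\bar u_0+r/2$. The lower bound follows by considering $-u$, which solves \eqref{eq} with the coefficients $f(-\xi)$ and $A(-\xi)$. We may assume that $\bar u_0+r/2\in J$, since otherwise there is nothing to prove. For $j\ge1$, set
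\[
\xi_j:=\bar u_0+\frac r2-\frac r{4j},\qquad s_j:=\frac{\xi_{j+1}-\xi_j}2=\frac r{8j(j+1)},\qquad y_j:=2^{1-j}r,
\]
and define $\tau_1:=T_r$ and $\tau_{j+1}:=\inf\{t\ge\tau_j:Y(t,\xi_{j+1})\le y_{j+1}\}$.

Let $\tau_j\le t<\tau_{j+1}$. Then $Y(t,\xi_j)\le y_j$. Since $u(t)-\bar u_0+r$ is nonnegative with average $r$, we also have $m(t,\xi_1)\le4/5$. Thus
\[
m(t,\xi)\le\mu_j:=\min\{4/5,\,y_j/s_j\}\le16j(j+1)2^{-j}\qquad\text{for }\xi\ge\xi_j+s_j.
\]
On the other hand, $y_{j+1}<Y(t,\xi_{j+1})\le r\,m(t,\xi_{j+1})$, so that $m(t,\xi_{j+1})\ge2^{-j}$.

Divide $[\xi_j+s_j,\xi_{j+1}]$ into $K$ equal intervals. We apply Lemma \ref{l:level} to each of them, with $\sigma=\tau_j\wedge T$ and $\tau=\tau_{j+1}\wedge T$ for a fixed $T>0$. Writing $\Delta:=\E(\tau-\sigma)$, we obtain
\[
2^{-j}\Delta\le\gamma^K\mu_j\Delta+\frac C{1-\gamma}\,y_j\mu_j^{2/N}(K/s_j)^{1+2/\theta}.
\]
Take $K=K_0j$, where the integer $K_0=K_0(N)$ is such that $16j(j+1)\gamma^{K_0j}\le1/2$ for all $j\ge1$. The first term on the right can then be absorbed, and
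\[
\Delta\le Cj^C2^{-2j/N}r^{-2/\theta}.
\]
Summing over $j$ and letting $T\to\infty$, we see that $\tau_\infty:=\lim_j\tau_j$ satisfies $\E(\tau_\infty-T_r)\le Cr^{-2/\theta}$. Finally, $Y(\tau_\infty,\bar u_0+r/2)\le y_j$ for every $j$, which means that $u(\tau_\infty)\le\bar u_0+r/2$.
\end{proof}

\subsection*{The proof of Theorem \ref{t:ltb}}
Assume (i). Since $T_{2^lr}=0$ for large $l$, Lemma \ref{l:half} and a geometric sum give $\E T_r\le C_1r^{-2/\theta}$, with $C_1$ independent of $u_0$. Hence $\P(T_r>t_r)\le1/2$ for $t_r:=2C_1r^{-2/\theta}$.

The flow preserves the average and the class of $J$-valued functions in $L^\infty\cap BV$. By the Markov property at the multiples of $t_r$, we get $\P(T_r>t)\le2^{-\lfloor t/t_r\rfloor}$, which implies \eqref{tail}. A general $u_0\in L^1(\TT^N;J)$ is an $L^1$-limit of such data. The estimate passes to the limit by \eqref{contr}, the lower semicontinuity of $\|\cdot\|_\infty$ on $L^1$, and Fatou's lemma. This proves (ii), and integrating in $r$ gives (iii).

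Assume now (iii). Given $I=[a,b]\subseteq J$ and $n\in\Lambda$, take $u_0:=a+|I|1_{\{\sin(n\cdot x)>0\}}$, and let $\psi=1$ near $I$. Then $\hat\chi_n(\xi,t)=0$ for $\xi\notin I$, $X_n=\hat u_n$ and $|X_n(0)|=|I|/\pi$. The last term of \eqref{ito} vanishes, and $|B_n|\le|I|^2\,n\cdot M_In$. Since $|\hat u_n(t)|\le\|u(t)-\bar u_0\|_1\le|I|$, we find
\[
|I|^2\big(\pi^{-2}-t\,n\cdot M_In\big)\le\E|\hat u_n(t)|^2\le C_0|I|t^{-\theta/2}.
\]
The choice $t=(2\pi^2C_0/|I|)^{2/\theta}$ gives $n\cdot M_In\ge(2\pi^2t)^{-1}$, which is (i). \qed

\subsection*{The proof of Corollary \ref{c:ltb}}
Fix a unit vector $e$ and $\eta\in I$, and use \eqref{gn} with $z=f(\eta)e$ and $\ve=(|I|/2C)^{2/\theta}$. It shows that $e\cdot M(\xi,\eta)e\ge\ve/2$ for $\xi$ in at least half of $I$. Thus $e\cdot M_Ie\ge\ve/4$, and (i) holds.

The moment bounds follow by integrating \eqref{tail}. For $t=2^l$ and $r=(2\log l/(c2^l))^{\theta/2}$, the right side of \eqref{tail} equals $2l^{-2}$. The Borel--Cantelli lemma and the monotonicity of $\|u(t)-\bar u_0\|_\infty$ give the last claim. \qed

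\section{Regularity (proof of Theorem \ref{t:reg})}\label{s:reg}

\subsection*{Informal arguments and main ideas}
The function $v^\rho$ dominates the translates of $v$ by vectors in $Q_\rho$. By comparison, for bounded $v$,
\begin{equation}\label{sub}
(S^z_tv)^\rho\le S^z_t(v^\rho).
\end{equation}
Since averages are preserved, $O_\rho(u(t))$ is nonincreasing along every path. A gain made on an event of small probability is therefore never lost.

Such a gain occurs when the path moves along the coordinate axes one after the other, because Oleinik's one-dimensional estimate can then be used $N$ times. After rescaling $u$ near a cube of size $R$ by its local amplitude, Brownian motion follows this staircase closely with a probability independent of $R$. On that event, the oscillation at scale $hR$ is bounded by $h^\theta$ times the oscillation at the scales above $R$, plus the oscillation at the scale $h^2R$. Both terms are small in a norm of order $\lambda\in(0,\theta)$.

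\subsection*{The local estimates}
Replacing $(F^i,\beta^i)$ by $(-F^i,-\beta^i)$ where necessary, we assume that each $f_i$ is increasing. In this subsection, $S^z$ is the solution operator on $\R^N$ with $A\equiv0$ and with $f$ replaced by some $g\in C^1(\R;\R^N)$. We assume that $g(0)=0$ and, for all $L\ge1$, all $i$ and $-L\le\eta\le\xi\le L$,
\begin{equation}\label{g}
|g'(\xi)|\le\kappa^{-1}L^{k-1},\qquad g_i(\xi)-g_i(\eta)\ge\kappa(2L)^{1-k}(\xi-\eta)^k.
\end{equation}
Let $H:=40\sqrt N$. For $Z>0$, let $z^*$ be the piecewise linear path on $[0,1]$ with $z^*_0=0$ and $z^*_{i/N}=Z(e_1+\dots+e_i)$, and set $\mathcal T:=S^{z^*}_1$. The next two lemmata hold for a sufficiently small $Z=Z(N,\theta,\kappa)$, which is fixed from now on. They are proved in Appendix \ref{a:loc}.

\begin{lem}\label{l:stair}
There are $h_0,C>0$ such that, if $|W|\le H$ on $\R^N$ and $0<h\le h_0$, then
\[
\int_{Q_2}\big((\mathcal TW)^h-\mathcal TW\big)\,dy\le Ch^\theta.
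\]
\end{lem}

\begin{lem}\label{l:loc}
Let $V$ be bounded and periodic with $|V(y)|\le2(1+|y|)^\theta$. Let $W$ vanish outside $Q_5$, with $|W|\le H$ and total variation at most $K$. If $\|z-z^*\|_{C([0,1])}<\ve\le Z$, then
\[
\|S_1^zV-\mathcal TW\|_{L^1(Q_4)}\le2\|V-W\|_{L^1(Q_5)}+C_K\sqrt\ve.
\]
\end{lem}

\subsection*{The gain in one time step}

\begin{lem}\label{l:step}
There is $C>0$ with the following property. For every sufficiently small dyadic $h$ there is $p=p(N,\theta,\kappa,h)\in(0,1)$ such that, for all $v\in L^\infty(\TT^N)$, all $\tau>0$ and all dyadic $R\le1/8$,
\[
\E\,O_{hR}(S_\tau v)\le(1-p)O_{hR}(v)+Cp\Big(O_{h^2R}(v)+h^\theta\sum_{l\ge1}2^{-l\theta}O_{2^lR}(v)+(hR)^\theta\tau^{-\theta/2}\Big).
\]
\end{lem}

\begin{proof}
Let $\rho:=hR$ and $O^+_\rho(v):=\int(v^\rho-v)\,dx$. Then $O_\rho(v)=O_\rho^+(v)+O_\rho^+(-v)$, and the equation for $-u$ also satisfies \eqref{conv}. It therefore suffices to prove the estimate with $O_\rho^+$ in place of $O_{hR}$ in its first two terms.

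\step{1}{Rescaling}
Tile $\TT^N$ by the cubes $x_j+Q_R$, $j=1,\dots,n$. Define
\[
a_j:=\Big(\frac R{\kappa\sqrt\tau}\Big)^\theta+\sum_{l\ge0}2^{-l\theta}\osc_{2^lR}v(x_j),\qquad c_j:=v^R(x_j),
\]
\[
\sigma_j:=a_j\sup_{|\xi-c_j|\le a_j}|f'(\xi)|,\qquad t_j:=(R/\sigma_j)^2.
\]
For $x\in x_j+Q_R$ we have $\osc_{2^lR}v(x_j)\le\osc_{2^{l+1}R}v(x)$. Hence
\begin{equation}\label{amp}
\sum_jR^Na_j\le CR^\theta\tau^{-\theta/2}+C\sum_{l\ge1}2^{-l\theta}O_{2^lR}(v).
\end{equation}

Fix $j$ and write $I_L:=[c_j-La_j,c_j+La_j]$. By \eqref{conv}, for $L\ge1$,
\[
2\sigma_j\ge|f_i(I_1)|\ge\kappa(2a_j)^k+2\kappa a_jL^{1-k}\sup_{I_L}|f'|.
\]
It follows that $\sigma_j\ge\kappa a_j^k$, so that $t_j\le\tau$. It also follows that
\[
g(\xi):=\big(f(c_j+a_j\xi)-f(c_j)\big)/\sigma_j
\]
satisfies the first bound in \eqref{g}. The second bound is \eqref{conv} for $[c_j+a_j\eta,c_j+a_j\xi]\subseteq I_L$.

If $u$ solves \eqref{eq}, then
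\begin{equation}\label{scale}
(y,s)\mapsto\big(u(x_j+Ry+f(c_j)\beta_{t_js},\,t_js)-c_j\big)/a_j
\end{equation}
solves the equation with $g$ in place of $f$, driven by the standard Brownian motion $z^{(j)}_s:=t_j^{-1/2}\beta_{t_js}$. This is a change of variables for smooth paths, and it passes to the limit.

The rescaled datum $U(y):=(v(x_j+Ry)-c_j)/a_j$ satisfies $|U|\le2^{l\theta}$ on $Q_{2^l}$ for all $l\ge0$. Hence every function between $U$ and $U^h$ obeys the growth bound of Lemma \ref{l:loc}.

\step{2}{Decomposition into layers}
Number the cubes so that $t_1\ge\dots\ge t_n$. Let $v_j$ be equal to $v^\rho$ on the first $j$ cubes and to $v$ on the others, so that $v=v_0\le\dots\le v_n=v^\rho$. Set
\[
G_j(t):=\int\big((S_tv)^\rho-S_tv_{j-1}\big)_+dx,\qquad
\ell_j:=\int\min\big\{S_{t_j}v_j-S_{t_j}v_{j-1},\ (S_{t_j}v)^\rho-S_{t_j}v\big\}\,dx.
\]
By \eqref{sub}, \eqref{contr} and the flow property, each $G_j$ is nonincreasing and $G_{n+1}\equiv0$. Moreover, $G_1(t)=O^+_\rho(S_tv)$, and a pointwise comparison of the integrands gives $G_j(t_j)-G_{j+1}(t_j)\le\ell_j$. With $t_{n+1}:=0$, we get $G_j(t_j)\le\ell_j+G_{j+1}(t_{j+1})$ for all $j\le n$. Thus
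\begin{equation}\label{layers}
O_\rho^+(S_\tau v)\le\sum_j\ell_j.
\end{equation}
Since averages are preserved, along every path
\begin{equation}\label{always}
\ell_j\le m_j:=\int_{x_j+Q_R}(v^\rho-v)\,dx,\qquad\text{and}\qquad\sum_jm_j=O_\rho^+(v).
\end{equation}

\step{3}{The favorable event}
Fix $j$, write $z:=z^{(j)}$, and suppose that $\|z-z^*\|_{C([0,1])}<\ve$. We work in the variables \eqref{scale}, in which the period is $1/R\ge8$. Let $V_0\le V_1$ be the rescalings of $v_{j-1}\le v_j$. Within $Q_5$ they differ only on $Q_1$, where $V_0=U$ and $V_1=U^h$. We use the second entry of the minimum in $\ell_j$ on $Q_2$, and the first entry on the rest of the period cell. This gives
\begin{equation}\label{split}
R^{-N}\ell_j\le\Big[\int_{Q_1}(U^h-U)-\int_{Q_2}(S_1^zV_1-S_1^zV_0)\Big]+\int_{Q_2}\big((S_1^zU)^h-S_1^zU\big).
\end{equation}

Let $r:=h^2$ and $d:=\int_{Q_5}(U^r-U)$. We approximate the data by
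\[
W:=U^r1_{Q_5},\qquad W_i:=\max\{V_i,U^r\}1_{Q_5}\quad(i=0,1).
\]
On an axis-parallel segment of length $r$, the function $U^r$ is the maximum of a nonincreasing and a nondecreasing function. To see this, split the moving cube at a fixed hyperplane that it always meets. The same is true of $U^h$. On each of the $5^N$ cubes tiling $Q_5$, the functions $W$, $W_0$ and $W_1$ coincide with $U^r$ or with $U^h$. Their total variations are therefore bounded by some $K=K(N,h)$, and Lemma \ref{l:loc} applies.

As recalled in Appendix \ref{a:loc}, $\mathcal T$ propagates by at most $1$ in each coordinate. Hence
\[
\int_{Q_2}(\mathcal TW_1-\mathcal TW_0)=\int_{Q_1}(U^h-U^r)\ge\int_{Q_1}(U^h-U)-d.
\]
Since $\|V_i-W_i\|_{L^1(Q_5)}\le d$, Lemma \ref{l:loc} bounds the bracket in \eqref{split} by $5d+2C_K\sqrt\ve$.

Next let $\Gamma$ be the set of centers of the $h^{-N}$ translates of $Q_r$ that tile $Q_h$. By \eqref{sub}, we have $(S_1^zU)^h\le\max_{y\in\Gamma}S^z_1(U^r)(\cdot+y)$. Lemma \ref{l:loc}, applied to the pairs $(U^r,W)$ and $(U,W)$, gives
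\[
\int_{Q_2}(S_1^zU)^h\le\int_{Q_2}(\mathcal TW)^h+h^{-N}C_K\sqrt\ve,\qquad\int_{Q_2}S_1^zU\ge\int_{Q_2}\mathcal TW-2d-C_K\sqrt\ve.
\]
Fix $\ve\in(0,Z]$ such that $(3+h^{-N})C_K\sqrt\ve\le h^\theta$. By Lemma \ref{l:stair}, we obtain $R^{-N}\ell_j\le7d+Ch^\theta$, with $C$ independent of $h$. In the original variables,
\begin{equation}\label{good}
\ell_j\le7\int_{x_j+Q_{5R}}(v^{h^2R}-v)\,dx+Ch^\theta R^Na_j.
\end{equation}
Here we used that, in this step, $\ell_j$ was measured in the amplitude unit $a_j$ of \eqref{scale}.

\step{4}{Summation}
Let $p\in(0,1)$ be the probability that a standard Brownian motion stays at distance less than $\ve$ from $z^*$ on $[0,1]$. For each $j$, \eqref{good} holds on an event of probability $p$, and \eqref{always} holds on its complement. Thus
\[
\E\ell_j\le(1-p)m_j+7p\int_{x_j+Q_{5R}}(v^{h^2R}-v)\,dx+Cph^\theta R^Na_j.
\]
We sum over $j$ and use \eqref{layers} and \eqref{amp}. No independence between the cubes is needed.
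\end{proof}

\subsection*{The proof of Theorem \ref{t:reg}}
If $\xi$ and $\eta$ lie in the first and the last third of an interval $I$, then \eqref{conv} gives $|f_i(\xi)-f_i(\eta)|\ge\kappa(|I|/3)^k$. Hence Theorem \ref{t:ltb} applies with $J=\R$, and
\begin{equation}\label{large}
\E\,O_\rho(u(t))\le2\,\E\|u(t)-\bar u_0\|_\infty\le Ct^{-\theta/2}\qquad\text{for all }\rho>0.
\end{equation}
Let $u_0$ be Lipschitz, and set
\[
\Theta(t):=\sup_{\rho\text{ dyadic}}\rho^{-\lambda}\,\E\,O_\rho(u(t)),
\]
so that $\Theta(t)\le\Theta(0)<\infty$. For $s<t$, we condition on the path up to time $s$ and apply Lemma \ref{l:step} with $v=u(s)$ and $\tau=t-s$. For dyadic $\rho=hR\le h/8$, this gives
\[
\rho^{-\lambda}\,\E\,O_\rho(u(t))\le\big(1-p+C_\lambda p(h^\lambda+h^{\theta-\lambda})\big)\Theta(s)+C(t-s)^{-\theta/2},
\]
where $C_\lambda$ does not depend on $h$. Fix $h$ so small that $C_\lambda(h^\lambda+h^{\theta-\lambda})\le1/2$. Using \eqref{large} for $\rho>h/8$, we find, with $C$ now depending on $\lambda$,
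\[
\Theta(t)\le(1-p/2)\Theta(s)+C(t-s)^{-\theta/2}.
\]
Choose $\omega\in(0,1)$ with $(1-p/2)\omega^{-\theta/2}<1$, and iterate along the times $\omega^lt$. Since $\Theta$ is bounded, the remainder tends to zero and $\Theta(t)\le Ct^{-\theta/2}$.

As $O_\rho$ is nondecreasing in $\rho$, the first estimate in \eqref{reg} follows for Lipschitz data. It extends to $u_0\in L^1$ by \eqref{contr} and Fatou's lemma, since $O_\rho$ is lower semicontinuous on $L^1$. Finally,
\[
\|v\|_{W^{\lambda,1}}\le C\int_{\R^N}\frac{\|v(\cdot+y)-v\|_1}{|y|^{N+\lambda}}\,dy\le C\int_0^\infty\frac{O_\rho(v)}{\rho^{1+\lambda}}\,d\rho.
\]
We use the first estimate with an exponent in $(\lambda,\theta)$ for $\rho\le1$, and \eqref{large} for $\rho>1$. This proves the second estimate. \qed

\appendix

\section{The proof of Lemma \ref{l:ito}}\label{a:ito}

Let $E_{r,t}(\xi):=\exp\big(i\,(nf(\xi))\cdot(\beta_r-\beta_t)\big)$. Since \eqref{kin} holds pathwise, we may use it with $\varphi^0=e^{-in\cdot x}$ and with $\psi(\xi)e^{-i(nf(\xi))\cdot\beta_t}$ in place of $\psi$. This yields
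\begin{align*}
X_n(t)-X_n(s)={}&\int\psi\,(E_{s,t}-1)\,\hat\chi_n(\xi,s)\,d\xi-\int_s^t\!\!\int\psi\,E_{r,t}\;n\cdot An\;\hat\chi_n(\xi,r)\,d\xi dr\\
&-\int_s^t\!\!\int\partial_\xi(\psi E_{r,t})\,e^{-in\cdot x}\,dq(x,\xi,r).
\end{align*}
We sum over a partition and let its mesh tend to zero. In the last two terms, $E_{r,t}\to1$ in $C^1(\operatorname{supp}\psi)$, uniformly in $r$. In the first term we expand the exponential to second order. The coefficients are bounded, continuous, adapted processes, and the remainder is $O(|\beta_t-\beta_s|^3)$. The sums therefore converge in probability, and $X_n$ is a continuous semimartingale with
\begin{align*}
dX_n={}&-i\sum_{j=1}^N\Big(\int\psi\,n_jf_j\,\hat\chi_n\,d\xi\Big)d\beta^j-\Big(\int\psi\,\big(\tfrac12|nf|^2+n\cdot An\big)\hat\chi_n\,d\xi\Big)dt\\
&-\int_{\TT^N\times\R}\psi'e^{-in\cdot x}\,q(dx,d\xi,dt).
\end{align*}
By It\^o's formula, the $dt$-term of $d|X_n|^2$ is the integral of $\psi(\xi)\psi(\eta)\hat\chi_n(\xi)\overline{\hat\chi_n(\eta)}$ against
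\[
(nf(\xi))\cdot(nf(\eta))-\tfrac12|nf(\xi)|^2-\tfrac12|nf(\eta)|^2-n\cdot(A(\xi)+A(\eta))n=-n\cdot M(\xi,\eta)n.
\]
The stochastic integrals have bounded integrands, so optional stopping gives \eqref{ito}. \qed

\section{The proofs of the local estimates}\label{a:loc}

For piecewise linear paths we use Kruzhkov's theory of bounded entropy solutions on $\R^N$, and Oleinik's estimate for convex fluxes; see \cite[Chapters VI and XI]{Da}. We have $\mathcal T=\mathcal T_N\cdots\mathcal T_1$, where $\mathcal T_i$ acts on the lines parallel to $e_i$ as the solution operator at time $Z$ of the one-dimensional conservation law with characteristic speed $g_i$.

We require that $Z\le1$ and $Z\kappa^{-1}(H+1)^k\le1$. Then, on functions bounded by $H+1$, the operator $\mathcal T_i$ propagates by at most $1$, and only in the direction $e_i$.

\begin{proof}[Proof of Lemma \ref{l:stair}]
If $|P|\le H+1$, Oleinik's estimate gives $g_i(\mathcal T_iP(\cdot+se_i))-g_i(\mathcal T_iP)\le s/Z$ for $s>0$. By \eqref{g},
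\[
\mathcal T_iP(\cdot+se_i)\le\mathcal T_iP+\delta\qquad\text{for }0\le s\le2h,\quad\text{where }\delta:=Ch^\theta.
\]
Choose $h_0\le1$ such that $N\delta\le1$ for $h\le h_0$. Define $P_0:=W$ and $P_i:=\mathcal T_iP_{i-1}+\delta$. By induction and comparison,
\[
(\mathcal T_i\cdots\mathcal T_1W)(\cdot+y)\le P_i\qquad\text{for }y\in[0,2h]^i\times\{0\}^{N-i}.
\]
Hence $(\mathcal TW)^h\le P_N(\cdot-h\mathbf 1)$, where $\mathbf 1:=(1,\dots,1)$. The local $L^1$-contraction gives $\|P_N-\mathcal TW\|_{L^1(Q_3)}\le N\delta|Q_4|$. Therefore
\[
\int_{Q_2}(\mathcal TW)^h\le\int_{Q_2-h\mathbf 1}\mathcal TW+C\delta\le\int_{Q_2}\mathcal TW+Ch+C\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:loc}]
By approximation we may assume that $z$ is piecewise linear. Note that $|z|\le(N+1)Z$. Let $b$ be bounded and Lipschitz with $(N+1)Z\operatorname{Lip}(g(b))\le1/2$. Then $y\mapsto y+g(b(y))z_s$ is bi-Lipschitz, and the solution is given by the characteristics:
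\begin{equation}\label{char}
(S_s^zb)\big(y+g(b(y))z_s\big)=b(y)\qquad\text{for }s\in[0,1].
\end{equation}

First take $b:=\pm\min\{2(1+|y|)^\theta,\|V\|_\infty\}$. By \eqref{g} and $k\theta=1$,
\[
\operatorname{Lip}(g(b))\le2^k/\kappa\qquad\text{and}\qquad|g(b(y))|\le2^k(1+|y|)/\kappa.
\]
If $(N+1)Z2^k/\kappa\le1/2$, only characteristics starting in $\{|y|\le18\sqrt N+1\}$ can reach $Q_9$. By comparison, $|S_s^zV|\le H$ on $Q_9$ for all $s\in[0,1]$.

Let $V^\pm$ and $W^\pm$ be equal to $V$ and $W$ respectively on $Q_5$, and to $\pm H$ elsewhere. We have $b\le V^+\le H$ for a fixed Lipschitz function $b$ that equals $-H$ on $Q_5$ and $H$ outside $Q_6$. For $Z$ small, \eqref{char} then shows that $S^z_sV^+=H$ outside $Q_7$. Thus $(S_s^zV-S_s^zV^+)_+$ vanishes on $Q_9\setminus Q_7$ for all $s$, and on all of $Q_9$ for $s=0$.

We test Kruzhkov's inequality for this function with a cut-off that equals $1$ on $Q_7$ and is supported in $Q_9$. The flux term vanishes, and we get $S_1^zV\le S_1^zV^+$ on $Q_7$. In the same way, $S_1^zV^-\le S_1^zV$ on $Q_7$.

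Next we use the $L^1$-contraction, and \eqref{stab} for the compactly supported data $W^\pm\mp H$ and the shifted speeds $g(\cdot\pm H)$. They give
\[
\|S_1^zV^\pm-\mathcal TW^\pm\|_{L^1(\R^N)}\le\|V-W\|_{L^1(Q_5)}+C_K\sqrt\ve,
\]
where $C_K$ is uniform in $g$ by \eqref{g}. On $Q_4$ we have $\mathcal TW^\pm=\mathcal TW$, and therefore
\[
|S_1^zV-\mathcal TW|\le|S_1^zV^+-\mathcal TW^+|+|S_1^zV^--\mathcal TW^-|.
\]
Integrating over $Q_4$ concludes the proof.
\end{proof}

\section{The proof of Proposition \ref{p:opt}}\label{a:ex}

For $a,b\ge0$ with $a+b>0$, let $w_{a,b}$ be the odd, $1$-periodic sawtooth function of $x_1$ that has slope $1/a$ for $|x_1|<a/(2(a+b))$ and slope $-1/b$ on the rest of the period. If $a=0$ or $b=0$, the corresponding piece is a jump. The maximum of $w_{a,b}$ is $1/(2(a+b))$. Given a path $z$, set
\[
a_t:=z^1_t-\min\big\{-1,\min_{s\le t}z^1_s\big\},\qquad b_t:=\max\big\{1,\max_{s\le t}z^1_s\big\}-z_t^1,
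\]
and define $u$ by $f_1(u(x,t))=w_{a_t,b_t}(x_1)$.

For piecewise linear $z$, this is the entropy solution. Indeed, $da=dz^1$ while $a>0$, and $db=-dz^1$ while $b>0$, so $u$ is constant along the characteristics on both pieces. The jumps are stationary and connect opposite values, so the Rankine--Hugoniot condition holds because $F^1$ is even. A downward jump persists only while $z^1$ is nondecreasing, and an upward jump only while $z^1$ is nonincreasing. Hence the jumps are admissible. By continuity in the path, $u$ solves \eqref{eq} when $z=\beta$.

The datum $u_0$ is continuous and odd. With $\beta_t^*:=\max_{s\le t}|\beta^1_s|$, we have
\[
(1+\theta)\|u(t)\|_1=\|u(t)\|_\infty=\big(2(a_t+b_t)\big)^{-\theta}\ge\big(4\max\{1,\beta_t^*\}\big)^{-\theta}.
\]
The three lower bounds follow, respectively, from Brownian scaling, from the small ball estimate $\P(\beta^*_t<x)\ge ce^{-Ct/x^2}$, and from Chung's law
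\[
\liminf_{t\to\infty}(t^{-1}\log\log t)^{1/2}\beta_t^*=\pi/\sqrt8\quad\text{a.s.}
\]

Finally, for each integer $l\ge1$, the function $u_l(x,t):=l^{-\theta}u(lx,t)$ also solves \eqref{eq}, and $|u_l|\le1$. It satisfies
\[
O_{1/l}(u_l(1))=2l^{-\theta}\|u(1)\|_\infty\qquad\text{and}\qquad\|u_l(1)\|_{W^{\lambda,1}}=l^{\lambda-\theta}\|u(1)\|_{W^{\lambda,1}}.
\]
Letting $l\to\infty$ shows that \eqref{reg} fails for $\lambda>\theta$. \qed

\end{document}
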